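\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\rn}{\chi'_{\mathrm{rn}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}

\title{\textbf{Rich-Neighbor Edge-Coloring with $(2+o(1))\Delta$ Colors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge of a properly edge-colored graph is rich if the edges adjacent to it
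have pairwise distinct colors. The rich-neighbor chromatic index $\rn(G)$ is
the least number of colors in a proper edge-coloring of $G$ in which every
non-isolated edge is adjacent to a rich edge. Kashima, Petru\v{s}evski, Sedlar,
and \v{S}krekovski conjectured that, with five exceptions, every connected graph
of maximum degree $\Delta\ge2$ satisfies $\rn(G)\le2\Delta-1$. The best
previous general bound known to us is $3\Delta+3$, due to Kong.

We prove the conjecture asymptotically. If $G$ has maximum degree $\Delta\ge2$
and minimum degree $\delta$, then
\[
\rn(G)\le
\begin{cases}
2\Delta+O\bigl(\Delta^{2/3}(\log\Delta)^{1/3}\bigr), & \text{for every }G,\\[4pt]
2\Delta+O\bigl(\frac{\Delta}{\delta}\log^2\Delta\bigr), & \text{if }\delta\ge2.
\end{cases}
\]
Every $\Delta$-regular graph needs $2\Delta-1$ colors. Hence the leading
constant is optimal, and the index of every regular graph is determined up to
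$O(\log^2\Delta)$. The exact bound $2\Delta-1$ remains open.

Both bounds come from decomposing $G$ into subgraphs that agree with signings
of a spanning forest. For the second bound we choose the signings by a vector
balancing lemma whose error does not depend on the order of $G$.
\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Preliminaries}

Graphs are finite and simple unless we say otherwise. We write $N(v)$, $N[v]$,
and $d_G(v)$ for the open neighborhood, closed neighborhood, and degree of a
vertex $v$ of $G$. The maximum and minimum degrees are $\Delta(G)$ and
$\delta(G)$, and $k_2(G)$ counts the components of $G$ with exactly two
vertices. We put $[r]=\{1,\ldots,r\}$ and use natural logarithms. The Euclidean
and maximum norms are $\|\cdot\|$ and $\|\cdot\|_\infty$. Every constant hidden
in $O(\cdot)$ is absolute.

Let $\varphi$ be a proper edge-coloring of $G$, and let $\Phi(v)$ be the set of
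colors on the edges at $v$. An edge $uv$ is \emph{rich} if the edges adjacent
to it have pairwise distinct colors, that is, if
$\Phi(u)\cap\Phi(v)=\{\varphi(uv)\}$. We call $\varphi$ a \emph{rich-neighbor
coloring} if every edge that is adjacent to some edge is adjacent to a rich
edge. The least number of colors in such a coloring is $\rn(G)$, and
\[
\rn(\Delta)=\max\{\rn(G):\Delta(G)\le\Delta\}.
\]
A \emph{strong edge-coloring} is a proper edge-coloring in which all edges are
rich. Greedy strong edge-coloring gives $\rn(G)\le2\Delta(G)^2$.

We regard every forest in $G$ as spanning, by adding isolated vertices. A
forest $R\subseteq G$ is \emph{dominating} if none of its components has
exactly two vertices and its isolated vertices form an independent set of $G$.
Every edge of $G$ is then adjacent to an edge of $R$. So a proper edge-coloring
in which all edges of $R$ are rich is a rich-neighbor coloring, as observed
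in~\cite{KPSS,Kong}.

\begin{definition}
A \emph{signing} of a forest $R$ is a map $\sigma:V(R)\to\{-1,1\}$ such that
$\sigma_u=-\sigma_v$ for all $uv\in E(R)$. A pair $uv$ of vertices
\emph{agrees} with $\sigma$ if $\sigma_u=\sigma_v$.
\end{definition}

Each component of $R$ has two signings. A \emph{random signing} of $R$ picks
one of them uniformly, independently for each component.

\subsection{Background and Main Results}

Strong edge-colorings go back to Fouquet and Jolivet~\cite{FJ}, and may require
a number of colors quadratic in the maximum degree. Petru\v{s}evski and
\v{S}krekovski~\cite{PS} introduced rich-neighbor colorings as a relaxation.
They showed that seven colors suffice for subcubic graphs, and conjectured that
five suffice for connected subcubic graphs other than $K_4$. Later work on the
subcubic case is reviewed in~\cite{KPSS,Kong}.

A single rich edge of a $\Delta$-regular graph forces $2\Delta-1$ colors. Thus
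\begin{equation}\label{eq:lower}
\rn(G)\ge2\Delta-1\quad\text{for every $\Delta$-regular graph $G$ with }\Delta\ge2.
\end{equation}
Kashima, Petru\v{s}evski, Sedlar, and \v{S}krekovski~\cite{KPSS} proposed that
this is essentially the worst case.

\begin{conjecture}[\cite{KPSS}]\label{conj:main}
Let $G$ be a connected graph of maximum degree $\Delta\ge2$ other than $C_4$,
$C_7$, $K_4$, $K_{2,2,2}$, and $K_6$. Then $\rn(G)\le2\Delta-1$.
\end{conjecture}

They proved $\rn(G)\le6\Delta-8$ for $\Delta\ge3$. They also obtained
$5\Delta-8$ when $k_2(G-T)\le2|T|$ for all $T\subseteq V(G)$, a condition that
holds for regular graphs. Kong~\cite{Kong} proved $\rn(G)\le3\chi'(G)$ and
found the exact values for complete and complete bipartite graphs. With
Vizing's theorem this gives
\begin{equation}\label{eq:Kong}
2\Delta-1\le\rn(\Delta)\le3\Delta+3,
\end{equation}
which leaves the leading constant undetermined.
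\textbf{Table~\ref{tab:bounds}} compares these bounds with ours.

\begin{table}[htbp]
\centering
\caption{Upper bounds toward \textbf{Conjecture~\ref{conj:main}} for graphs of
maximum degree $\Delta\ge3$.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|}
\hline
Class of graphs & Upper bound for $\rn(G)$ & Reference\\ \hline
subcubic & $7$ & \cite{PS}\\ \hline
all & $6\Delta-8$ & \cite{KPSS}\\ \hline
regular & $5\Delta-8$ & \cite{KPSS}\\ \hline
all & $3\Delta+3$ & \cite{Kong}\\ \hline
all & $2\Delta+O(\Delta^{2/3}(\log\Delta)^{1/3})$ & Theorem~\ref{thm:general}\\ \hline
regular & $2\Delta+O(\log^2\Delta)$ & Corollary~\ref{cor:degree}\\ \hline
\end{tabular}
\end{table}

Our first theorem shows that \textbf{Conjecture~\ref{conj:main}} holds
asymptotically.

\begin{theorem}\label{thm:general}
There is a constant $C>0$ such that every graph $G$ of maximum degree
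$\Delta\ge2$ satisfies $\rn(G)\le2\Delta+C\Delta^{2/3}(\log\Delta)^{1/3}$.
\end{theorem}

Together with \eqref{eq:lower}, it identifies the constant in \eqref{eq:Kong}.

\begin{corollary}
As $\Delta\to\infty$, we have $\rn(\Delta)=(2+o(1))\Delta$.
\end{corollary}

The error becomes polylogarithmic when the edges to be made rich form small
components. These edges may even be prescribed in advance.

\begin{theorem}\label{thm:forest}
There is a constant $C>0$ with the following property. Let $G$ have maximum
degree $\Delta\ge2$, and let $R\subseteq G$ be a forest whose components have
at most $k$ vertices. Then $G$ has a proper edge-coloring with at most
$2\Delta+Ck\log^2\Delta$ colors in which every edge of $R$ is rich.
\end{theorem}

We apply this under the condition of~\cite{KPSS}, with an arbitrary factor in
place of $2$.

\begin{theorem}\label{thm:kappa}
Let $\kappa$ be a positive integer, and let $G$ be a graph of maximum degree
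$\Delta\ge2$ such that $k_2(G-T)\le\kappa|T|$ for all $T\subseteq V(G)$. Then
$\rn(G)\le2\Delta+O(\kappa\log^2\Delta)$.
\end{theorem}

If $G$ has minimum degree $\delta\ge2$, then each two-vertex component of $G-T$
sends at least $2\delta-2\ge\delta$ edges to $T$. We may therefore take
$\kappa=\lceil\Delta/\delta\rceil$.

\begin{corollary}\label{cor:degree}
Every graph $G$ of maximum degree $\Delta$ and minimum degree $\delta\ge2$
satisfies $\rn(G)\le2\Delta+O(\frac{\Delta}{\delta}\log^2\Delta)$. In
particular, if $G$ is $\Delta$-regular, then
\[
2\Delta-1\le\rn(G)\le2\Delta+O(\log^2\Delta).
\]
\end{corollary}

In a connected claw-free graph on at least three vertices, each two-vertex
component of $G-T$ has a neighbor in $T$, and each vertex of $T$ has neighbors
in at most two components. So $\kappa=2$ works, and the error is again
$O(\log^2\Delta)$.

The dependence on $k$ in \textbf{Theorem~\ref{thm:forest}} is optimal up to the
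logarithmic factor.

\begin{proposition}\label{prop:lower}
For every even $k$ with $2\le k\le2\Delta$, the graph $K_{\Delta,\Delta}$
contains a tree on $k$ vertices such that every proper edge-coloring making all
edges of this tree rich uses at least $2\Delta+\frac k2-2$ colors.
\end{proposition}

\textbf{Section~\ref{s:aux}} reduces the coloring problem to a decomposition
problem and collects the rounding, balancing, and probabilistic tools.
\textbf{Section~\ref{s:upper}} contains the proofs of the three theorems, and
\textbf{Section~\ref{s:lower}} that of \textbf{Proposition~\ref{prop:lower}}.
\textbf{Section~\ref{s:further}} lists what remains open.

\section{Auxiliary Lemmas}\label{s:aux}

Kong~\cite{Kong} splits every class of a proper edge-coloring into three parts.
Two parts suffice for edges that agree with a signing, and the next lemma is
built on this fact. Its last step is the degeneracy count from~\cite{KPSS}.

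\begin{lemma}\label{lem:assemble}
Let $R$ be a forest in $G$ with signings $\sigma^1,\ldots,\sigma^r$, and let
$b_1,\ldots,b_r,\ell$ be nonnegative integers. Suppose that $E(G)$ is
partitioned into a set $S$ and the edge sets of subgraphs $H_1,\ldots,H_r,L$
such that
\begin{enumerate}
\item every edge of $H_i$ agrees with $\sigma^i$, and $\Delta(H_i)<b_i$;
\item $\Delta(L)\le\ell$;
\item either $S=\emptyset$, or $\sum_ib_i\ge\Delta(G)$ and every edge of $S$ is
an edge of $R$ incident with a leaf of $R$.
\end{enumerate}
Then $G$ has a proper edge-coloring with at most $2\sum_ib_i+6\ell$ colors in
which every edge of $R$ is rich.
\end{lemma}

\begin{proof}
For $v\in V(G)$, put $\mathcal C(v)=\{(i,c,\sigma^i_v):i\in[r],\ c\in[b_i]\}$.
These sets lie in a common palette of size $2\sum_ib_i$, and
$\mathcal C(u)\cap\mathcal C(v)=\emptyset$ whenever $uv\in E(R)$.

By Vizing's theorem~\cite{Vizing}, $H_i$ has a proper edge-coloring $\psi_i$
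with colors in $[b_i]$. Give $uv\in E(H_i)$ the color
$(i,\psi_i(uv),\sigma^i_u)$, which lies in $\mathcal C(u)\cap\mathcal C(v)$.
Next take the edges $zx\in S$ in turn, where $x$ is a leaf of $R$, and give
$zx$ a color of $\mathcal C(z)$ not yet used at $z$. This is possible because
$|\mathcal C(z)|\ge\Delta(G)$. The other colors at $x$ lie in $\mathcal C(x)$,
so the partial coloring is proper.

Let $uv\in E(R)$. Every colored edge at $u$ other than $uv$ has its color in
$\mathcal C(u)$. Indeed, if such an edge is in $S$, then $u$ is not a leaf of
$R$. The same holds at $v$, so the colored edges adjacent to $uv$ have distinct
colors.

It remains to color $L$, for which we use a new palette. Two edges of $L$
\emph{conflict} if they share an end or are joined by an edge of $R$. Let
$M\subseteq E(L)$ be nonempty, and let $m_v\le\ell$ be the number of edges of
$M$ at $v$. Root each component of $R$ and charge each of its edges to the
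child. The number of conflicting pairs in $M$ is then at most
\[
\sum_v\binom{m_v}{2}+\sum_{uv\in E(R)}m_um_v
\le(\ell-1)|M|+\ell\sum_vm_v<3\ell|M|.
\]
Some edge of $M$ thus conflicts with fewer than $6\ell$ others in $M$. Hence
$6\ell$ colors suffice to give conflicting edges distinct colors, and this
completes the coloring.
\end{proof}

We round fractional decompositions by the method of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:round}
Let $H$ be a graph and $I$ a finite set. Suppose that $y_{e,i}\ge0$ and
$\sum_{i\in I}y_{e,i}=1$ for every $e\in E(H)$. Then $H$ decomposes into
spanning subgraphs $H_i$, $i\in I$, such that $y_{e,i}>0$ for all
$e\in E(H_i)$, and $|d_{H_i}(v)-\sum_{e\ni v}y_{e,i}|\le4$ for all $v$ and $i$.
\end{lemma}

\begin{proof}
Call a variable \emph{floating} if it lies in $(0,1)$. Call a sum
$\sum_{e\ni v}y_{e,i}$ \emph{active} if it has at least five floating terms.
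Suppose that $n>0$ variables are floating. At most $n/2$ edges have a floating
variable, and at most $2n/5$ sums are active. Since $n/2+2n/5<n$, we can move
the floating variables along a line that preserves all active sums and all
equations $\sum_iy_{e,i}=1$, until one more variable reaches $0$ or $1$. Repeat
this until no variable is floating. A sum is constant while it is active, and
changes by at most $4$ afterwards.
\end{proof}

The following is a simple variant of the result on dominating path systems
in~\cite{KPSS}.

\begin{lemma}\label{lem:dominating}
If $\kappa$ is a positive integer and $k_2(G-T)\le\kappa|T|$ for all
$T\subseteq V(G)$, then $G$ has a dominating forest whose components have at
most $3\kappa+3$ vertices.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint three-vertex paths, and let $U$ be their
vertex set. The components of $G-U$ have at most two vertices. Consider any
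family of two-vertex components of $G-U$, and let $T$ be the set of their
neighbors in $U$. They are also components of $G-T$, so there are at most
$\kappa|T|$ of them. By Hall's theorem, we can assign each two-vertex component
of $G-U$ to an adjacent vertex of $U$, using each vertex at most $\kappa$
times. Add to the paths one edge from each such component to its assigned
vertex. Every component of $G-U$ contains exactly one isolated vertex of the
resulting forest, so this forest is dominating.
\end{proof}

We turn to vector balancing. The next lemma is the core of the elementary proof
of the Koml\'os conjecture by Karingula and Lovett~\cite{KL}, which simplifies
the proof of Guo, Fang, and Lu~\cite{GFL}. We state it for densities and
reproduce the argument, so that nothing below depends on these preprints.

\begin{lemma}\label{lem:split}
Let $\Omega=\R^N\times\{0,1\}^j$, with $j\ge0$, carry the product of Lebesgue
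and counting measure. Let $f$ be a probability density on $\Omega$ with finite
first moment and mean $m$. Let $v_1,\ldots,v_n\in\R^N\times\{0\}^j$ satisfy
\[
\int_\Omega\min\{f(y),f(y+6v_i)\}\,dy\ge\frac23\qquad(i\in[n]).
\]
Then $m+\sum_is_iv_i\in\conv\{y:f(y)>0\}$ for some $s\in\{-1,1\}^n$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $j$ at once. For $n=0$, this is the standard
fact that in finite dimensions the mean of a distribution lies in every convex
set that carries it. For $n\ge1$, put $v=v_n$ and define a density on
$\Omega\times\{0,1\}$ by
\[
g(y,0)=\tfrac12\max\{f(y+3v),f(y-3v)\},\qquad
g(y,1)=\tfrac12\min\{f(y+3v),f(y-3v)\}.
\]
Its mean is $(m,\beta)$, where $\beta=\int g(y,1)\,dy\ge\frac13$. For real
$a,b,a',b'$,
\[
\min\{\max\{a,b\},\max\{a',b'\}\}+\min\{a,b,a',b'\}
\ge\min\{a,a'\}+\min\{b,b'\}.
\]
Therefore $g$ satisfies the hypothesis for $(v_1,0),\ldots,(v_{n-1},0)$. By
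induction, there are signs $s_1,\ldots,s_{n-1}$ and a finite convex combination
\[
\Bigl(m+\sum_{i<n}s_iv_i,\ \beta\Bigr)=\sum_l\lambda_l(y_l,c_l)
\quad\text{with }g(y_l,c_l)>0.
\]
In particular, $\sum_{l:c_l=1}\lambda_l=\beta$.

If $c_l=0$, choose $t_l\in\{-3,3\}$ with $f(y_l+t_lv)>0$. Put
$t=\sum_{l:c_l=0}\lambda_lt_l$, so that $|t|\le3(1-\beta)\le2$. Choose
$s_n\in\{-1,1\}$ with $|s_n-t|\le1$. If $c_l=1$, put
$t_l=(s_n-t)/\beta\in[-3,3]$. In this case $f$ is positive at both points
$y_l\pm3v$. Thus every point $y_l+t_lv$ lies in $\conv\{y:f(y)>0\}$, and so does
$\sum_l\lambda_l(y_l+t_lv)=m+\sum_{i\le n}s_iv_i$.
\end{proof}

\begin{lemma}[\cite{Khatri,Sidak}]\label{lem:sidak}
If $(Z_0,\ldots,Z_m)$ is a centered Gaussian vector and $t_0,\ldots,t_m>0$,
then
\[
\Prob\bigl(|Z_0|>t_0\ \big|\ |Z_i|\le t_i\text{ for all }i\in[m]\bigr)
\le\Prob(|Z_0|>t_0).
\]
\end{lemma}

If $D$ is the total number of rows, the next lemma is a known consequence of
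Banaszczyk's theorem~\cite{Ban}. We need a local form, since the order of our
graph is not bounded in terms of $\Delta$.

\begin{lemma}\label{lem:balance}
Let $U$ and $V$ be real matrices such that the rows of $U$ and the columns of
$V$ have Euclidean norm at most $1$. Suppose that each column of $UV$ has at
most $D\ge1$ nonzero entries. Then some vector $s$ of signs satisfies
$\|UVs\|_\infty\le6+36\sqrt{2\log(20D)}$.
\end{lemma}

\begin{proof}
Denote the claimed bound by $t$, and put $K=\{y:\|Uy\|_\infty\le t\}$. Let $Y$
be a centered Gaussian vector with covariance $36^2I$, conditioned to lie in
$K$, and let $f$ be its density. The set $K$ is convex and symmetric, so
$\E Y=0$. Let $w$ be six times a column of $V$, so that $\|w\|\le6$.

If $Y+w\notin K$, then some row $u$ of $U$ satisfies $\langle u,w\rangle\ne0$
and $|\langle u,Y\rangle|>t-6$. At most $D$ rows satisfy the first condition.
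By \textbf{Lemma~\ref{lem:sidak}},
\[
\Prob(Y+w\notin K)\le2D\exp\Bigl(-\frac{(t-6)^2}{2\cdot36^2}\Bigr)=\frac1{10}.
\]
The same lemma gives $\E|\langle Y,w\rangle|\le36\|w\|\le216$. If $y$ and $y+w$
both lie in $K$, then
\[
\frac{f(y+w)}{f(y)}
=\exp\Bigl(-\frac{\langle y,w\rangle+\|w\|^2/2}{36^2}\Bigr)
\ge1-\frac{|\langle y,w\rangle|+18}{36^2}.
\]
Hence $\int\min\{f(y),f(y+w)\}\,dy\ge1-\frac1{10}-\frac{234}{1296}>\frac23$.
Now \textbf{Lemma~\ref{lem:split}} gives signs $s$ with $Vs\in K$.
\end{proof}

Finally, we recall Hoeffding's inequality, Bonami's inequality, and the local
lemma.

\begin{lemma}[\cite{Hoeffding}]\label{lem:hoeffding}
Let $Z$ be a sum of independent random variables, the $i$th of which takes
values in an interval of length $c_i$. For $t>0$, each of $\Prob(Z-\E Z\ge t)$
and $\Prob(Z-\E Z\le-t)$ is at most $\exp(-2t^2/\sum_ic_i^2)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~9.21]{ODonnell}}]\label{lem:bonami}
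Let $Z$ be a polynomial of degree at most two in independent uniform signs, and
let $p\ge2$. Then $(\E|Z|^p)^{1/p}\le(p-1)(\E Z^2)^{1/2}$. Consequently,
$\Prob\bigl(|Z|>ep(\E Z^2)^{1/2}\bigr)\le e^{-p}$.
\end{lemma}

\begin{lemma}[{\cite[Chapter~5]{AS}}]\label{lem:LLL}
Consider finitely many events, each determined by some members of a family of
independent random variables. Suppose that each event has probability at most
$p$ and shares a variable with at most $D$ other events. If $ep(D+1)\le1$, then
with positive probability none of the events occurs.
\end{lemma}

\section{Upper Bounds}\label{s:upper}

\subsection{Proof of Theorem~\ref{thm:general}}

The greedy bound covers bounded $\Delta$, and components can be colored
separately. So let $\Delta$ be sufficiently large, and let $G$ be a connected
graph with at least three vertices and $\Delta(G)\le\Delta$.

\medskip\noindent\textbf{The forest.}
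Following the approach to path systems in~\cite{KPSS}, choose
$T\subseteq V(G)$ maximizing $k_2(G-T)-2|T|$. Let $\mathcal Q$ be the family of
two-vertex components of $G-T$, and let $G'$ be the union of the other
components. For $T'\subseteq V(G')$, comparing $T$ with $T\cup T'$ gives
$k_2(G'-T')\le2|T'|$. By \textbf{Lemma~\ref{lem:dominating}}, $G'$ has a
dominating forest $R'$ whose components have at most nine vertices.

For $T'\subseteq T$, a member of $\mathcal Q$ with no neighbor in $T'$ is a
component of $G-(T\setminus T')$. Comparing $T$ with $T\setminus T'$ shows that
at least $2|T'|$ members of $\mathcal Q$ have a neighbor in $T'$. By Hall's
theorem, we can reserve two adjacent members of $\mathcal Q$ for each $z\in T$,
with no member reserved twice. Choose one edge from $z$ to each of them.

Each unreserved $Q\in\mathcal Q$ sends $m_Q\ge1$ edges to $T$, because $G$ is
connected and has at least three vertices. Choose one of these edges uniformly
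at random, independently for each $Q$. Let $R$ consist of $R'$ and all chosen
edges. Each vertex of $T$ is the center of a star component of $R$ with at
least two leaves. Each member of $\mathcal Q$ contains exactly one isolated
vertex of $R$. Hence $R$ is dominating.

Let $X$ be the set of leaves $x$ of the randomly chosen edges such that
$d_G(x)\le\Delta/4$. The \emph{owner} of $x\in X$ is its neighbor in $R$. For
distinct $z,z'\in T$, let $s(z)$ be the number of vertices of $X$ owned by $z$,
and let $h(z,z')$ be the number of vertices of $X\cap N(z)$ owned by $z'$. Put
$j=\lceil10\log\Delta\rceil$ and $k=j+2$. We claim that the random edges can be
chosen so that
\begin{equation}\label{eq:structure}
\begin{gathered}
\text{every component of $R-X$ has at most $k$ vertices, and}\\
h(z,z')\le s(z)+5\sqrt{\Delta\log\Delta}\quad\text{for all distinct }z,z'\in T.
\end{gathered}
\end{equation}

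Fix $z\in T$. If $x\in Q$ has degree greater than $\Delta/4$, then
$m_Q>\Delta/4-1$. So the number of random leaves of $z$ outside $X$ is a sum of
independent indicators with mean at most $5$. It is at least $j$ with
probability at most $5^j/j!\le\Delta^{-10}$.

Next, $h(z,z')-s(z)$ is a sum of at most $\Delta$ independent variables in
$[-1,1]$, one for each unreserved $Q$ adjacent to $z$. Each has nonpositive
mean, since for $x\in Q\cap N(z)$ the edge $xz$ is chosen with probability
$1/m_Q$, and $xz'$ with probability at most $1/m_Q$. By
\textbf{Lemma~\ref{lem:hoeffding}}, the second condition in
\eqref{eq:structure} fails for the pair $z,z'$ with probability at most
$\Delta^{-12}$. Only the at most $\Delta^2$ vertices $z'$ that share a neighbor
with $z$ matter.

Thus the event that something fails at $z$ has probability at most
$2\Delta^{-10}$. It shares a random choice with at most $2\Delta^2$ other such
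events. \textbf{Lemma~\ref{lem:LLL}} proves the claim, and we fix $R$
accordingly.

\medskip\noindent\textbf{Weights for one signing.}
We divide $E(G)$ into four classes.
\begin{enumerate}
\item The set $S$ consists of the edges between vertices of $X$ and their
owners.
\item The \emph{foreign} edges are the other edges between $X$ and $T$.
\item The set $L_0$ consists of the edges inside members of $\mathcal Q$ that
meet $X$, and the edges with both ends in one component of $R-X$.
\item The remaining edges are \emph{core} edges. Their ends lie outside $X$ and
in different components of $R$.
\end{enumerate}
By \eqref{eq:structure}, every vertex lies on at most $k$ edges of $L_0$. Let
$\sigma$ be a random signing of $R$. For every core or foreign edge $e$, we
define a weight $w_e(\sigma)\in[0,4]$ that vanishes unless $e$ agrees with
$\sigma$.

Let $c(v)$ be the number of core edges at $v$, and put
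$\gamma=\sqrt{k\Delta\log\Delta}$. Call $v$ \emph{overloaded} if more than
$c(v)/2+\gamma$ of these edges agree with $\sigma$. They go to components of
$R$ not containing $v$, with at most $k$ going to each. Conditioning on
$\sigma_v$ and using \textbf{Lemma~\ref{lem:hoeffding}}, we see that $v$ is
overloaded with probability at most $\exp(-2\gamma^2/(k\Delta))=\Delta^{-2}$.
For a core edge $e$, put $w_e(\sigma)=2$ if $e$ agrees with $\sigma$ and has no
overloaded end, and put $w_e(\sigma)=0$ otherwise. Then
$\E w_e\ge1-4\Delta^{-2}$, and the core edges at $v$ have total weight at most
$c(v)+2\gamma$.

For $z\in T$, let $f(z)$ be the number of foreign edges at $z$, and let $a(z)$
be the number of them that agree with $\sigma$. Put $h(z)=\max_{z'}h(z,z')$,
with $h(z)=0$ if $f(z)=0$. For a foreign edge $e$ at $z$ that agrees with
$\sigma$, put
\[
w_e(\sigma)=4\Bigl(1-\frac{a(z)}{f(z)+h(z)}\Bigr).
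\]
The foreign edges at $z$ have total weight at most $f(z)+h(z)$, because
$4a(1-a/b)\le b$ for $b>0$.

Let $e=zx$ be foreign, and let $z'$ be the owner of $x$. Then $e$ agrees with
$\sigma$ exactly when $\sigma_{z'}=-\sigma_z$. Distinct vertices of $T$ lie in
distinct components of $R$. Hence $e$ agrees with probability $\frac12$, and
\[
\E\bigl(a(z)\mid e\text{ agrees}\bigr)
=h(z,z')+\frac{f(z)-h(z,z')}{2}\le\frac{f(z)+h(z)}{2}.
\]
It follows that $\E w_e\ge1$.

For $z\in T$, we have $c(z)+f(z)+s(z)\le\Delta$. For $x\in X$, the total weight
at $x$ is at most $4d_G(x)\le\Delta$. Together with \eqref{eq:structure}, this
shows that for every signing $\sigma$ and every vertex $v$,
\begin{equation}\label{eq:load}
\sum_{e\ni v}w_e(\sigma)\le\Lambda:=\Delta+2\gamma+5\sqrt{\Delta\log\Delta}
=\Delta+O(\sqrt\Delta\log\Delta).
\end{equation}

\medskip\noindent\textbf{The decomposition.}
Put $r=\lceil\Delta^{2/3}(\log\Delta)^{1/3}\rceil$ and
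$\rho=11\sqrt{(\log\Delta)/r}$. Take independent random signings
$\sigma^1,\ldots,\sigma^r$, and put $W_e=\frac1r\sum_iw_e(\sigma^i)$ for every
core or foreign edge $e$. By \textbf{Lemma~\ref{lem:hoeffding}},
\[
\Prob(W_e<1-\rho)
\le\Prob\Bigl(W_e-\E W_e\le-10\sqrt{(\log\Delta)/r}\Bigr)\le\Delta^{-12}.
\]
For $e=uv$, this event depends only on the signs of the at most $2\Delta$
components of $R$ that meet $N[u]\cup N[v]$. Each component has at most
$\Delta+1$ vertices, so it affects at most $\Delta(\Delta+1)^2$ edges. By
\textbf{Lemma~\ref{lem:LLL}}, we can fix the signings so that $W_e\ge1-\rho$
for all $e$.

Apply \textbf{Lemma~\ref{lem:round}} to the graph of core and foreign edges,
with
\[
y_{e,i}=\frac{w_e(\sigma^i)}{r\max\{1,W_e\}}\quad(i\in[r]),\qquad
y_{e,0}=1-\sum_{i=1}^ry_{e,i}\in[0,\rho].
\]
We obtain subgraphs $H_0,\ldots,H_r$ with $\Delta(H_0)\le\rho\Delta+4$. For
$i\in[r]$, every edge of $H_i$ agrees with $\sigma^i$, and
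$\Delta(H_i)\le\Lambda/r+4$ by \eqref{eq:load}. Now apply
\textbf{Lemma~\ref{lem:assemble}} with $b_i=\lfloor\Lambda/r\rfloor+5$ and
$E(L)=E(H_0)\cup L_0$, noting that $\sum_ib_i\ge\Lambda\ge\Delta$. Since $R$ is
dominating, we obtain
\[
\rn(G)\le2\Lambda+10r+6(\rho\Delta+4+k)
=2\Delta+O\bigl(\Delta^{2/3}(\log\Delta)^{1/3}\bigr).
\]
This proves the theorem.

\subsection{Proofs of Theorems~\ref{thm:forest} and~\ref{thm:kappa}}

Under a random signing, the number of agreeing edges at a vertex fluctuates by
about $\sqrt\Delta$. Discarding edges cannot always remove this error, since a
sign class may meet the two sides of $K_{\Delta,\Delta}$ in sets of different
sizes. The next lemma chooses a signing for which the error can be corrected.

\begin{lemma}\label{lem:step}
There is a constant $C_0\ge1$ with the following property. Let $k\ge1$ and
$d\ge2$ be integers with $d\ge C_0k\log d$. Let $H$ be a graph with
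$\Delta(H)\le d$, and let $R$ be a forest on $V(H)$ whose components have at
most $k$ vertices and are independent sets in $H$. Then there are a signing
$\sigma$ of $R$ and a subgraph $H'\subseteq H$, all of whose edges agree with
$\sigma$, such that
\[
\Delta(H')\le\frac d6+C_0k\log d,\qquad
\Delta(H-E(H'))\le\frac{5d}{6}+C_0k\log d.
\]
\end{lemma}

\begin{proof}
Every graph of maximum degree at most $d$ is an induced subgraph of a
$d$-regular graph. Adding the new vertices to $R$ as isolated vertices, we may
assume that $H$ is $d$-regular. Put
\[
\eps=\sqrt{\frac{k\log d}{d}}.
\]
By taking $C_0$ large, we may assume that $d$ is large, that $k\le d$, and that
$\eps$ is smaller than any absolute constant needed below. The implicit
constants do not depend on $C_0$. Throughout the proof, \emph{component} means
component of $R$.

\medskip\noindent\textbf{Step 1: two classes.}
Give each component an independent uniform label in $\{-1,1\}$, and let
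$\tau_v$ be the label of the component containing $v$. Put
\[
p_v=\frac1d\sum_{u\in N(v)}\tau_u\tau_v,\qquad
q_v=\frac1d\sum_{u\in N(v)}p_u
=\frac1{d^2}\sum_{u\in N(v)}\sum_{w\in N(u)}\tau_u\tau_w.
\]
Each component contains at most $k$ neighbors of $v$. So
\textbf{Lemma~\ref{lem:hoeffding}} gives $\Prob(|p_v|>4\eps)\le2d^{-8}$.

Adjacent vertices of $H$ lie in different components. Hence $d^2q_v$ is a
linear combination of products of two distinct labels. Its coefficients lie in
$[0,2k^2]$ and sum to $d^2$, so $\E q_v^2\le2k^2/d^2$.
\textbf{Lemma~\ref{lem:bonami}} with $p=8\log d$ gives
$\Prob(|q_v|>31\eps^2)\le d^{-8}$.

Both $p_v$ and $q_v$ depend only on the labels of the at most $2d^2$ vertices
within distance two of $v$. Each component affects at most $2kd^2$ vertices
$v$. By \textbf{Lemma~\ref{lem:LLL}}, we can fix the labels so that
\[
|p_v|\le4\eps\quad\text{and}\quad|q_v|\le31\eps^2\qquad\text{for all }v.
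\]

Let $V_1$ and $V_2$ be the sets of vertices labeled $1$ and $-1$. Put
$\eta=8\eps$, and define a symmetric matrix $A=(a_{uv})$ by
\[
a_{uv}=\frac{1-(1-\eta)(\tau_u\tau_v-p_u-p_v)}{d}\quad\text{if }uv\in E(H),
\]
and $a_{uv}=0$ otherwise. Since $|p_u+p_v|\le\eta$, all entries lie in
$[0,2/d]$, and those with $\tau_u=\tau_v$ lie in $[0,2\eta/d]$. The row sums
are
\begin{equation}\label{eq:rowsum}
\rho_v:=\sum_ua_{uv}=1+(1-\eta)q_v=1+O(\eps^2).
\end{equation}
Let $B$ be obtained from $A$ by replacing all entries between $V_1$ and $V_2$
by zero.

\medskip\noindent\textbf{Step 2: the signing.}
Call a matrix $W$ indexed by $V(H)\times V(H)$ \emph{$\alpha$-flat} if its
entries vanish outside the edges of $H$ and have absolute value at most
$\alpha/d$. Thus $A$ is $2$-flat and $B$ is $16\eps$-flat.

\smallskip\noindent\emph{Claim.} Let $j\in\{1,2\}$, and let $W_1,\ldots,W_m$ be
matrices, with $m\le4$, such that $W_i$ is $\alpha_i$-flat and $\alpha_i>0$.
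Then there is a signing $\xi$ of $R[V_j]$, extended by zero outside $V_j$, such
that
\begin{equation}\label{eq:claim}
\|W_i\xi\|_\infty=O(\alpha_i\eps),\qquad
\|W_iA\xi\|_\infty=O(\alpha_i\eps^2)\qquad(i\in[m]).
\end{equation}

To prove the claim, we may assume that $V_j\ne\emptyset$. Let $M$ have one
column for each component in $V_j$, equal to a fixed signing of that component
and zero elsewhere. The signings of $R[V_j]$ are the vectors $Ms$, where $s$ is
a vector of signs. Since components have at most $k$ vertices,
\begin{itemize}
\item the rows of $W_i$ have norm at most $\alpha_i/\sqrt d$;
\item the rows of $W_iM$ have norm at most $\alpha_i\sqrt{k/d}$;
\item the columns of $AM$ have norm at most $2k/\sqrt d$.
\end{itemize}
Consider the $2m$ pairs of matrices
\[
\Bigl(\frac{W_iM}{\alpha_i\sqrt{k/d}},\ I\Bigr),\qquad
\Bigl(\frac{\sqrt d\,W_i}{\alpha_i},\ \frac{\sqrt d\,AM}{2k}\Bigr)
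\qquad(i\in[m]).
\]
Let $U$ be the block-diagonal matrix formed by the first members. Let $V$ be
obtained by stacking the second members and dividing by $3$. The rows of $U$
and the columns of $V$ have norm at most $1$, and each column of $UV$ has at
most $8kd^2\le8d^3$ nonzero entries. \textbf{Lemma~\ref{lem:balance}} gives $s$
with $\|UVs\|_\infty=O(\sqrt{\log d})$. Then $\xi=Ms$ satisfies
\eqref{eq:claim}, which proves the claim.

Apply the claim with $j=1$ to $A$ and $B$, and call the result $\xi_1$. Put
\[
A'=A\diag(\xi_1),\qquad A''=A\diag(A\xi_1).
\]
Then $A'$ is $2$-flat and $A''$ is $O(\eps)$-flat. Apply the claim with $j=2$
to $A,B,A',A''$, and call the result $\xi_2$. The vector
$\sigma=\xi_1+\xi_2$ is a signing of $R$, and
\begin{equation}\label{eq:linear}
\|A\sigma\|_\infty=O(\eps),\qquad
\|A^2\sigma\|_\infty,\ \|B\sigma\|_\infty,\ \|A'A\xi_2\|_\infty,\
\|A''\xi_2\|_\infty=O(\eps^2).
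\end{equation}

Put $g_u=\sigma_u(A\sigma)_u$. Separating the neighbors of $u$ in its own class
from those in the other class gives
\[
g_u=\sigma_u(B\sigma)_u+(\xi_1)_u(A\xi_2)_u+(\xi_2)_u(A\xi_1)_u.
\]
Hence $Ag=A\diag(\sigma)B\sigma+A'A\xi_2+A''\xi_2$. The entries of $A$ are
nonnegative, so \eqref{eq:rowsum} and \eqref{eq:linear} yield
\begin{equation}\label{eq:quadratic}
\|g\|_\infty=O(\eps),\qquad\|Ag\|_\infty=O(\eps^2).
\end{equation}
In particular, we may assume that $\|g\|_\infty\le\frac14$.

\medskip\noindent\textbf{Step 3: correcting the degrees.}
For $uv\in E(H)$, put
\[
y_{uv}=\frac d6\,a_{uv}(1+\sigma_u\sigma_v)(1-g_u-g_v).
\]
Then $y_{uv}\in[0,1]$, and $y_{uv}=0$ unless $uv$ agrees with $\sigma$. Since
$\sigma_ug_u=(A\sigma)_u$, we have
\[
\begin{aligned}
\frac6d\sum_{u\in N(v)}y_{uv}
&=(1-g_v)(\rho_v+g_v)-(Ag)_v-\sigma_v(A^2\sigma)_v\\
&=\rho_v+g_v(1-\rho_v)-g_v^2-(Ag)_v-\sigma_v(A^2\sigma)_v\\
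&=1+O(\eps^2)
\end{aligned}
\]
by \eqref{eq:rowsum}--\eqref{eq:quadratic}. Apply
\textbf{Lemma~\ref{lem:round}} with the two weights $y_e$ and $1-y_e$ on each
edge $e$. This gives a subgraph $H'$ of edges agreeing with $\sigma$ in which
every degree is $\frac d6+O(k\log d)$. Both conclusions follow when $C_0$ is
large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Set aside the edges of $G$ with both ends in one component of $R$. There are at
most $k-1$ of them at each vertex. Let $G_1$ be the remaining graph, and put
$d_1=\Delta$ and $\lambda=C_0k\log\Delta$.

Suppose that $\Delta(G_i)\le d_i\le\Delta$ and $d_i\ge12\lambda$. Apply
\textbf{Lemma~\ref{lem:step}} to $G_i$ with $d=d_i$, obtaining a signing
$\sigma^i$ and a subgraph $H_i$. Put
\[
G_{i+1}=G_i-E(H_i),\qquad
d_{i+1}=\Bigl\lfloor\frac{5d_i}{6}+\lambda\Bigr\rfloor,\qquad
b_i=\Bigl\lfloor\frac{d_i}{6}+\lambda\Bigr\rfloor+1.
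\]
Then $\Delta(G_{i+1})\le d_{i+1}\le\frac{11}{12}d_i$ and
$\Delta(H_i)<b_i\le d_i-d_{i+1}+2\lambda+1$.

After $r=O(\log\Delta)$ steps we reach $d_{r+1}<12\lambda$. Summing over the
steps gives
\[
\sum_{i=1}^rb_i\le\Delta+r(2\lambda+1)=\Delta+O(k\log^2\Delta).
\]
Let $L$ consist of $G_{r+1}$ and the edges set aside, so that
$\Delta(L)\le12\lambda+k$. The theorem follows from
\textbf{Lemma~\ref{lem:assemble}} with $S=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Apply \textbf{Theorem~\ref{thm:forest}}, with $k=3\kappa+3$, to the dominating
forest given by \textbf{Lemma~\ref{lem:dominating}}.
\end{proof}

\section{A Lower Bound}\label{s:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $uv$ be an edge of $K_{\Delta,\Delta}$, and put $j=\frac k2-1$. Choose
$j$-element sets $X\subseteq N(u)\setminus\{v\}$ and
$Y\subseteq N(v)\setminus\{u\}$. Consider the tree formed by $uv$, the edges
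from $u$ to $X$, and the edges from $v$ to $Y$. Suppose that all its edges are
rich in a proper edge-coloring.

Since $uv$ is rich, $|\Phi(u)\cup\Phi(v)|=2\Delta-1$. Let $x\in X$ and
$y\in Y$. The color of $xy$ is not in $\Phi(u)$ because $ux$ is rich, and it is
not in $\Phi(v)$ because $vy$ is rich. The edges between $X$ and $Y$ therefore
use at least $j$ further colors.
\end{proof}

\section{Further Work}\label{s:further}

We have not proved the exact bound in \textbf{Conjecture~\ref{conj:main}}, even
for large $\Delta$. In a $\Delta$-regular graph colored with $2\Delta-1$
colors, the two ends of a rich edge see every color, so no color can be wasted
there. Our argument may waste colors in each application of Vizing's theorem
and of \textbf{Lemma~\ref{lem:round}}. The following is a natural intermediate
goal.

\begin{problem}
Is $\rn(\Delta)=2\Delta+O(1)$? Does at least
$\rn(\Delta)\le2\Delta+(\log\Delta)^{O(1)}$ hold?
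\end{problem}

By \textbf{Theorem~\ref{thm:kappa}}, the second question remains open only for
graphs in which some set $T$ separates many more than $|T|$ two-vertex
components.

The bounds $6\Delta-8$ and $3\chi'(G)$ of~\cite{KPSS,Kong} also hold for
loopless multigraphs. Our proofs use simplicity, both in Vizing's theorem and
to limit the number of edges from a vertex to a small component of the forest.

\begin{problem}
Does every loopless multigraph $G$ of maximum degree $\Delta$ satisfy
$\rn(G)\le(2+o(1))\Delta$?
\end{problem}

\end{document}
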